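# Hearts of cotorsion pairs without the octahedral axiom, and the Grothendieck property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakaoka proved that the heart of a cotorsion pair in a triangulated category is abelian. We replace the triangulation by a bifunctor whose elements are realized by sequences satisfying two five-term exactness conditions. In this generality the heart is always quasi-abelian, and we determine exactly when it is abelian. In particular, the octahedral axiom is unnecessary. For categories with coproducts we strengthen the conclusion. The heart of every compactly generated cotorsion pair is a locally finitely presented Grothendieck category. The Saorín–Šťovíček criterion for Grothendieck hearts extends from t-structures to all cotorsion pairs.

## 1. Introduction

### 1.1. Known results

Nakaoka [Na, Theorem 6.4] proved that the heart of a cotorsion pair in a triangulated category is abelian. This unifies hearts of t-structures with quotients by cluster tilting subcategories. Abe and Nakaoka [AN] constructed a cohomological functor to the heart. The strongest later results known to me are the following.

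* **Ambient category.** Liu [L] proved the theorem for exact categories. Liu and Nakaoka [LN, Theorem 3.2] proved it for extriangulated categories. All these settings include an octahedral axiom. That axiom is now known not to follow from the other axioms of a triangulated category [C+].
* **Weaker orthogonality.** Hearts of twin cotorsion pairs in extriangulated categories are quasi-abelian (Liu, Yang and Zhou [LYZ]), and Liu and Zhou [LZ] give a criterion for them to be abelian. Quotients by pseudo-cluster tilting subcategories are semi-abelian [XZ, HH]. Quasi-abelian quotients are studied in [LLZ].
* **Structure of the heart.** Ogawa described the heart by finitely presented left exact functors on the whole class $\mathcal U$ [O1], and by localization [O2]. For **t-structures**, Saorín and Šťovíček [SS, Theorems 1.3 and 1.5] gave a pure-injectivity criterion for Grothendieck hearts. They also proved that compactly generated t-structures have locally finitely presented hearts.
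* **Higher analogues.** Mochizuki, Nakaoka and Ogawa [MNO] treat $n$-cotorsion pairs in triangulated categories. For $n=1$ they recover Nakaoka's theorem. For $n>1$ their hearts are generally not abelian, and they are not considered here.

### 1.2. Definitions

An **extension category** consists of an additive category $\mathcal C$, a biadditive functor $\mathbb E:\mathcal C^{op}\times\mathcal C\to\mathrm{Ab}$, and a collection of pairs
$$(A\xrightarrow{i}B\xrightarrow{p}C,\ \delta\in\mathbb E(C,A)),$$
called *conflations of class $\delta$*. We require two things.

**(E1)** Every element of every group $\mathbb E(C,A)$ is the class of some conflation.

**(E2)** For every conflation and every object $X$, the following sequences are exact:
$$\mathcal C(X,A)\to\mathcal C(X,B)\to\mathcal C(X,C)\xrightarrow{c\mapsto c^*\delta}\mathbb E(X,A)\xrightarrow{i_*}\mathbb E(X,B),$$
$$\mathcal C(C,X)\to\mathcal C(B,X)\to\mathcal C(A,X)\xrightarrow{a\mapsto a_*\delta}\mathbb E(C,X)\xrightarrow{p^*}\mathbb E(B,X).$$

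The category is **half exact** if these sequences remain exact when continued by $\mathbb E(X,C)$ and $\mathbb E(A,X)$, respectively. There is no octahedral axiom, and no axiom about morphisms between conflations.

Extriangulated categories are half exact extension categories [NP, Corollary 3.12]. So are *pretriangulated* categories, meaning those satisfying (TR1)–(TR3), with $\mathbb E(C,A)=\mathcal C(C,A[1])$. Replacing $\mathbb E$ by any biadditive subfunctor gives another extension category, which need not be half exact.

A **cotorsion pair** is a pair $(\mathcal U,\mathcal V)$ of full subcategories such that:

1. $\mathcal U=\{U:\mathbb E(U,\mathcal V)=0\}$ and $\mathcal V=\{V:\mathbb E(\mathcal U,V)=0\}$;
2. every object $A$ admits conflations $V\to U\to A$ and $A\to V'\to U'$ with $U,U'\in\mathcal U$ and $V,V'\in\mathcal V$;
3. $\mathcal U$ and $\mathcal V$ are closed under extensions.

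In the half exact case, (3) follows from (1), and we recover the usual notion.

Put $\mathcal W=\mathcal U\cap\mathcal V$. Let $\mathcal C^-$ consist of the objects $A$ admitting a conflation $A\to W\to U$ with $W\in\mathcal W$ and $U\in\mathcal U$. Let $\mathcal C^+$ consist of those admitting a conflation $V\to W\to A$ with $V\in\mathcal V$ and $W\in\mathcal W$. Set $\mathcal H=\mathcal C^+\cap\mathcal C^-$.

A morphism is **null** if it factors through an object of $\mathcal W$. Underlining denotes the quotient by null morphisms. The **heart** is $\underline{\mathcal H}$, exactly as in [Na, LN].

An additive category is *quasi-abelian* if it has kernels and cokernels, cokernels are stable under pullback, and kernels are stable under pushout.

### 1.3. New results

**Theorem A.** *Let $(\mathcal U,\mathcal V)$ be a cotorsion pair in an extension category.*

1. *The heart is quasi-abelian. A morphism $\underline g$ of the heart is a cokernel if and only if $\mathbb E(g,V)$ is injective for all $V\in\mathcal V$. It is a kernel if and only if $\mathbb E(U,g)$ is injective for all $U\in\mathcal U$.*
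2. *The heart is abelian if and only if the following condition holds.*

   $(*)$ *Let $V\to Y\xrightarrow{y}C$ be a conflation with $V\in\mathcal V$ and $C\in\mathcal H$, where $Y$ is a retract of $B\oplus V'$ for some $B\in\mathcal H$ and $V'\in\mathcal V$. Then $\mathbb E(U,y)$ is injective for all $U\in\mathcal U$.*
3. *If $\mathcal C$ is half exact, the heart is abelian. If $\mathcal C$ is pretriangulated, the canonical functor $H:\mathcal C\to\underline{\mathcal H}$ is cohomological.*

This contains the abelianness theorems of [Na, L, LN] under strictly weaker hypotheses. It also contains the quasi-abelianness theorem of [LYZ], because a twin cotorsion pair gives a single cotorsion pair for a subfunctor of $\mathbb E$. Section 3 proves these assertions.

The next two theorems remove closure under shifts from the results of [SS] quoted above. Let $\mathcal S$ be an essentially small, extension-closed additive subcategory of a pretriangulated category. Write $\operatorname{Lex}\mathcal S$ for the category of additive functors $M:\mathcal S^{op}\to\mathrm{Ab}$ such that
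$$0\to M(S'')\to M(S)\to M(S')$$
is exact for every triangle $S'\to S\to S''\to S'[1]$ with $S',S,S''\in\mathcal S$.

**Theorem B.** *Let $(\mathcal U,\mathcal V)$ be a cotorsion pair in a pretriangulated category $\mathcal C$ with coproducts. Suppose that $\mathcal V=\{V:\mathcal C(\mathcal S_0,V)=0\}$ for a set $\mathcal S_0$ of compact objects. Let $\mathcal S$ be the extension closure of $\mathcal S_0\cup\{0\}$. Then*
$$\underline{\mathcal H}\longrightarrow\operatorname{Lex}\mathcal S,\qquad A\longmapsto\mathcal C(-,A)|_{\mathcal S},$$
*is an equivalence. The heart is a locally finitely presented Grothendieck category. Up to isomorphism, its finitely presented objects are the objects $H(C)$ with $C$ a cone of a morphism in $\mathcal S$.*

In a triangulated category with coproducts, every set of compact objects gives such a pair [AI, Theorem 4.3].

An object $P$ of an additive category with products is **pure-injective** if, for every set $I$, some morphism $P^I\to P$ restricts to the identity on each factor. Write $\operatorname{Prod}P$ for the direct summands of powers of $P$. *Brown representability* means that every cohomological functor $\mathcal C^{op}\to\mathrm{Ab}$ taking coproducts to products is representable. It implies that $\mathcal C$ has products, and it holds in well generated triangulated categories [Ne].

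**Theorem C.** *Let $\mathcal C$ be a triangulated category with coproducts that satisfies Brown representability. For any cotorsion pair, the following are equivalent.*

* **(a)** *The heart is AB5 with an injective cogenerator, and $H$ preserves coproducts.*
* **(b)** *There is a pure-injective $P\in\mathcal V$ such that every $V\in\mathcal V$ admits a triangle $V\to P'\to V'\to V[1]$ with $P'\in\operatorname{Prod}P$ and $V'\in\mathcal V$.*
* **(c)** *There is a pure-injective $Q_0$ with $\mathcal C(\mathcal U,Q_0)=0=\mathcal C(\mathcal V,Q_0)$ and $\mathcal C(A,Q_0)\ne0$ for all $A\in\mathcal H\setminus\mathcal W$.*

*If $\mathcal C$ is well generated, they are also equivalent to:*

* **(d)** *The heart is a Grothendieck category, and $H$ preserves coproducts.*

*All four conditions hold if $\mathcal C$ is compactly generated and $\mathcal V$ is definable.*

For t-structures, [SS] states the equivalence with (d) for *standard* well generated categories. We do not need that restriction.

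## 2. The heart in an extension category

The objects used below to construct kernels and cokernels are Nakaoka's. The point is to establish their properties from (E1) and (E2) alone. The hypotheses are self-dual, with $\mathcal U$ and $\mathcal V$ interchanged, so we use dual statements freely.

For a conflation $(i,p,\delta)$, axiom (E2) gives
$$a_*\delta=0\iff a\text{ factors through }i,\qquad c^*\delta=0\iff c\text{ factors through }p.$$
In particular $i_*\delta=0$ and $p^*\delta=0$.

The subcategories $\mathcal U,\mathcal V,\mathcal W$ are closed under finite sums and retracts. Thus an object vanishes in $\underline{\mathcal C}$ exactly when it lies in $\mathcal W$. For $U\in\mathcal U$ and $V\in\mathcal V$, the functors $\mathbb E(U,-)$ and $\mathbb E(-,V)$ kill null morphisms.

For each object $A$, fix conflations as in the definition of a cotorsion pair:
$$V_A\to U_A\xrightarrow{u_A}A\quad\text{of class }\epsilon_A,\qquad A\xrightarrow{v^A}V^A\to U^A\quad\text{of class }\delta_A.$$
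Every morphism from $\mathcal U$ to $A$ factors through $u_A$. Every morphism from $A$ to $\mathcal V$ factors through $v^A$.

**Lemma 2.1.**

1. *Every morphism from $\mathcal U$ to $\mathcal V$ is null.*
2. *Let $B\xrightarrow{m}M\to U$ be a conflation of class $\theta$ with $U\in\mathcal U$. If $\underline{\mathcal C}(\mathcal U,Y)=0$, the following sequence is exact:*
$$0\to\underline{\mathcal C}(M,Y)\to\underline{\mathcal C}(B,Y)\xrightarrow{g\mapsto g_*\theta}\mathbb E(U,Y).$$
3. *We have $A\in\mathcal C^-\iff\underline{\mathcal C}(A,\mathcal V)=0\iff V^A\in\mathcal W$.*
4. *For a conflation as in (2), $B\in\mathcal C^-$ implies $M\in\mathcal C^-$.*

*Proof.* (1) A morphism $U\to V$ factors through $V^U$, which lies in $\mathcal W$ by extension closure.

(2) Exactness in the middle follows from (E2). Suppose $h:M\to Y$ satisfies $hm=w_2w_1$ with $w_1:B\to W$ and $W\in\mathcal W$. Since $\mathbb E(U,W)=0$, we can write $w_1=w'm$. Then $(h-w_2w')m=0$, so $h-w_2w'$ factors through $U$ and is null. Hence $h$ is null.

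(3) Given a conflation $A\to W\to U$ as in the definition of $\mathcal C^-$, every morphism from $A$ to $\mathcal V$ factors through $W$. If $\underline{\mathcal C}(A,\mathcal V)=0$, then (1) and (2) embed $\underline{\mathcal C}(V^A,V^A)$ in $\underline{\mathcal C}(A,V^A)=0$, so $V^A\in\mathcal W$. The remaining implication holds by definition.

(4) Apply (2) with $Y\in\mathcal V$, and use (3). ∎

Consequently $\mathcal U\subseteq\mathcal C^-$ and $\mathcal V\subseteq\mathcal C^+$, and both $\mathcal C^\pm$ are closed under finite sums. We also have $\mathcal C^-\cap\mathcal V=\mathcal W$. By the dual of (3), the hypothesis on $Y$ in (2) says exactly that $Y\in\mathcal C^+$.

For $f:A\to B$ with $A\in\mathcal C^-$, choose a conflation
$$B\xrightarrow{m_f}M_f\to U^A\quad\text{of class }f_*\delta_A.$$
Dually, for $g:B\to C$ with $C\in\mathcal C^+$, choose a conflation
$$V_C\to L_g\xrightarrow{\ell_g}B\quad\text{of class }g^*\epsilon_C.$$

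**Lemma 2.2.** *Let $f:A\to B$ with $A\in\mathcal C^-$.*

1. *For $Y\in\mathcal C^+$, the sequence $0\to\underline{\mathcal C}(M_f,Y)\to\underline{\mathcal C}(B,Y)\to\underline{\mathcal C}(A,Y)$ is exact.*
2. *For $V\in\mathcal V$, the map $m_f^*:\mathbb E(M_f,V)\to\mathbb E(B,V)$ is injective.*

*Proof.* Since $V^A\in\mathcal W$, a composite $gf$ is null exactly when $g_*f_*\delta_A=0$. Thus (1) follows from Lemma 2.1(2). Also $mf$ is null, where $m=m_f$.

For (2), suppose $m^*\theta=0$, and choose a conflation $V\to Y\xrightarrow{y}M_f$ of class $\theta$. Write $m=ym'$. Factor $mf=w_2w_1$ through some $W\in\mathcal W$. Since $\mathbb E(W,V)=0$, we have $w_2=yw'$ for some $w'$.

Now $y(m'f-w'w_1)=0$, so $m'f$ factors through $W\oplus V\in\mathcal V$. Hence $m'_*f_*\delta_A=0$, and $m'=tm$ for some $t:M_f\to Y$. It follows that $(1-yt)m=0$, so $1-yt$ factors through $U^A$. Therefore
$$\theta=(1-yt)^*\theta+t^*y^*\theta=0.\qquad∎$$

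For any object $A$, put $\sigma^+A=M_{u_A}$ and $z_A=m_{u_A}:A\to\sigma^+A$.

**Lemma 2.3.**

1. *We have $\sigma^+A\in\mathcal C^+$, and $z_A$ induces a bijection $\underline{\mathcal C}(\sigma^+A,Y)\to\underline{\mathcal C}(A,Y)$ for all $Y\in\mathcal C^+$.*
2. *If $A\in\mathcal C^-$, then $\sigma^+A\in\mathcal H$.*
3. *If $\sigma^+A\in\mathcal W$, then $A\in\mathcal U$.*

*Proof.* Write $u=u_A$. We first show, by an argument in the style of Wakamatsu's lemma, that
$$u_*:\mathbb E(U,U_A)\to\mathbb E(U,A)\text{ is injective for all }U\in\mathcal U.\tag{2.1}$$
Let $u_*\theta=0$, and choose a conflation $U_A\xrightarrow{i}E\to U$ of class $\theta$. Then $u=ei$ for some $e:E\to A$. Since $E\in\mathcal U$, we have $e=ur$ for some $r$. Thus $u(1-ri)=0$, and $1-ri$ factors through $V_A$. Hence $\theta=(1-ri)_*\theta+r_*i_*\theta=0$.

Write the two conflations defining $Z=\sigma^+A$ as
$$U_A\to W\xrightarrow{q}U'\quad\text{of class }\delta,\qquad A\xrightarrow{z}Z\xrightarrow{p}U'\quad\text{of class }\zeta=u_*\delta.$$
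Here $W\in\mathcal W$ and $U'\in\mathcal U$.

(1) Let $b:U\to Z$ with $U\in\mathcal U$. We have $u_*(pb)^*\delta=0$, so $(pb)^*\delta=0$ by (2.1). Thus $pb=qc$ for some $c:U\to W$. Since $q^*\zeta=0$, we can write $q=pq'$. Therefore $b-q'c=za$ for some $a:U\to A$.

The morphism $a$ factors through $u$. The morphism $zu$ factors through $W$, because $(zu)_*\delta=0$. Hence $b$ is null, and $Z\in\mathcal C^+$. The bijection follows from Lemma 2.2(1), since $\underline{\mathcal C}(U_A,Y)=0$.

(2) This follows from (1) and Lemma 2.1(4).

(3) If $Z\in\mathcal W$, then $u_*p^*\delta=0$ and (2.1) give $p^*\delta=0$. By (E2), $\delta=s_*\zeta$ for some $s:A\to U_A$. Thus $(1-us)_*\zeta=0$, so $1-us$ factors through $Z$. Hence $A$ is a retract of $U_A\oplus Z\in\mathcal U$. ∎

Thus $\sigma^+$ is left adjoint to the inclusion $\underline{\mathcal C}^+\subseteq\underline{\mathcal C}$. Dually, the inclusion $\underline{\mathcal C}^-\subseteq\underline{\mathcal C}$ has a right adjoint $\sigma^-$, with counit $k_A:\sigma^-A\to A$. Define
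$$H=\sigma^+\sigma^-:\mathcal C\to\underline{\mathcal H}.$$
This functor kills $\mathcal U$ and $\mathcal V$. On $\mathcal H$ it is isomorphic to the quotient functor.

By Lemmas 2.1–2.3 and their duals, every morphism $\underline f:A\to B$ of the heart has a cokernel and a kernel. They are
$$B\to M_f\to\sigma^+M_f\qquad\text{and}\qquad\sigma^-L_f\to L_f\to A.\tag{2.2}$$

**Proposition 2.4.** *A morphism $\underline g:B\to C$ of the heart is a cokernel if and only if $g^*:\mathbb E(C,V)\to\mathbb E(B,V)$ is injective for all $V\in\mathcal V$. In that case $L_g\in\mathcal H$, and $\underline{\ell_g}$ is a kernel of $\underline g$.*

*Proof.* Both factors of the cokernel in (2.2) have the form $m_h$. Lemma 2.2(2) therefore proves necessity.

Conversely, assume the injectivity condition. Consider the conflations
$$V_C\xrightarrow{i}U_C\to C,\qquad V_C\xrightarrow{j}L\xrightarrow{\ell}B$$
of classes $\epsilon_C$ and $g^*\epsilon_C$, where $L=L_g$. By the dual of Lemma 2.1, $U_C\in\mathcal W$ and $L\in\mathcal C^+$.

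*The object $L$ lies in $\mathcal C^-$.* Let $h:L\to V$ with $V\in\mathcal V$. Since $g^*(hj)_*\epsilon_C=0$, we have $(hj)_*\epsilon_C=0$, so $hj=h'i$. Since $i_*g^*\epsilon_C=0$, we also have $i=i'j$. Then $(h-h'i')j=0$, so $h-h'i'$ factors through $B\in\mathcal C^-$ and is null. The morphism $h'i'$ factors through $U_C$, so $h$ is null. Thus $L\in\mathcal H$, and $\underline\ell$ is a kernel of $\underline g$ by (2.2).

*The morphism $\underline g$ is a cokernel of $\underline\ell$.* Let $S\in\mathcal H$. Since $U_S\in\mathcal W$, axiom (E2) gives an exact sequence, natural in $X$:
$$0\to\underline{\mathcal C}(X,S)\xrightarrow{s\mapsto s^*\epsilon_S}\mathbb E(X,V_S)\to\mathbb E(X,U_S).\tag{2.3}$$
Injectivity of $g^*$ on $\mathbb E(C,V_S)$ shows that $\underline g$ is epic.

Suppose $s:B\to S$ and $s\ell$ is null. Then $\ell^*s^*\epsilon_S=0$. By (E2), $s^*\epsilon_S=g^*\eta$, where $\eta=a_*\epsilon_C$ for some $a:V_C\to V_S$. The image of $\eta$ in $\mathbb E(C,U_S)$ is killed by $g^*$. It therefore vanishes, because $U_S\in\mathcal V$. By (2.3), $\eta=c^*\epsilon_S$ for some $c:C\to S$, and $\underline s=\underline{cg}$. ∎

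### Proof of Theorem A(1)

By Proposition 2.4 and duality, it remains to show that cokernels are stable under pullback.

Let $\underline g:B\to C$ be a cokernel, and let $\underline h:C'\to C$ be any morphism of the heart. The morphism $d=(g,-h):B\oplus C'\to C$ also satisfies the injectivity condition. So $\underline{\ell_d}$ is its kernel. The pullback of $\underline g$ is represented by $\pi\ell_d:L_d\to C'$, where $\pi$ is the projection.

Suppose $V\in\mathcal V$, $\theta\in\mathbb E(C',V)$ and $(\pi\ell_d)^*\theta=0$. By (E2), $\pi^*\theta=d^*\eta$, where $\eta=a_*\epsilon_C$ for some $a:V_C\to V$. Restricting to $B$ gives $g^*\eta=0$, so $\eta=0$. Restricting to $C'$ now gives $\theta=0$. By Proposition 2.4, the pullback is a cokernel. ∎

### Proof of Theorem A(2)

Assume $(*)$. In a quasi-abelian category, the canonical morphism from a coimage to the corresponding image is both monic and epic [Sc, §1.1]. It therefore suffices to show that every monomorphism $\underline f:B\to C$ of the heart is a kernel.

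Consider the conflation $V_C\xrightarrow{j}L_f\to B$ of class $f^*\epsilon_C$. The kernel $\sigma^-L_f$ is zero. Hence $L_f\in\mathcal V$, by the dual of Lemma 2.3(3). Choose a conflation
$$L_f\to Y\xrightarrow{y}C\quad\text{of class }j_*\epsilon_C.$$
Since $f^*j_*\epsilon_C=0$, there is $b:B\to Y$ with $f=yb$.

Since $j_*y^*\epsilon_C=0$, axiom (E2) for the first conflation gives $r:Y\to B$ with $y^*\epsilon_C=r^*f^*\epsilon_C$. Thus $y-fr$ factors through $U_C\in\mathcal W$. It follows that $\underline f=\underline{frb}$, and so $\underline{rb}=1_B$.

Write $y(1-br)=y-fr=u_Cw$. Since $\mathbb E(U_C,L_f)=0$, we have $u_C=yw'$ for some $w'$. Then $1-br-w'w$ factors through $L_f$. Therefore $Y$ is a retract of $B\oplus U_C\oplus L_f$, and $(*)$ applies.

For $U\in\mathcal U$, the map $\mathbb E(U,y)$ is injective by $(*)$. The map $\mathbb E(U,b)$ is injective because $\underline{rb}=1_B$. Hence $\mathbb E(U,f)$ is injective, and $\underline f$ is a kernel by part (1).

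Conversely, suppose the heart is abelian, and take a conflation as in $(*)$. By the dual of Lemma 2.1, $Y\in\mathcal C^+$ and $\underline{\mathcal C}(T,y)$ is injective for all $T\in\mathcal H$. Thus $\underline{yk_Y}:\sigma^-Y\to C$ is a monomorphism of the heart. It is a kernel, so $\mathbb E(U,yk_Y)$ is injective.

The identity of $Y$ is the sum of a morphism through $B$ and a morphism through $V'$. The first factors through $k_Y$ in $\underline{\mathcal C}$. The second is killed by $\mathbb E(U,-)$. Hence $\mathbb E(U,k_Y)$ is surjective, and $\mathbb E(U,y)$ is injective. ∎

Half exactness implies $(*)$, since $\mathbb E(U,V)=0$. This proves the first assertion of Theorem A(3). The second is proved in Section 4.

## 3. The scope of Theorem A

Passing to a subfunctor of $\mathbb E$ removes the orthogonality hypothesis from the quasi-abelian conclusion.

**Corollary 3.1.** *Let $\mathcal U,\mathcal V$ be additive, retract-closed subcategories of an extension category. Suppose that every $A$ admits conflations*
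$$V_A\to U_A\to A,\qquad A\to V^A\to U^A,$$
*where $U_A\to A$ is a right $\mathcal U$-approximation, $A\to V^A$ is a left $\mathcal V$-approximation, $V_A\in\mathcal V$ and $U^A\in\mathcal U$. Suppose also that either both subcategories are extension-closed, or $\mathcal U=\mathcal V$. Put $\mathcal W=\mathcal U\cap\mathcal V$. Then*
$$\{A:U_A,V^A\in\mathcal W\}/\mathcal W$$
*is quasi-abelian.*

*Proof.* Let $\mathbb F(C,A)$ consist of the $\theta\in\mathbb E(C,A)$ such that $v_*u^*\theta=0$ for all $u:U\to C$ and $v:A\to V$ with $U\in\mathcal U$ and $V\in\mathcal V$. This is a biadditive subfunctor with $\mathbb F(\mathcal U,\mathcal V)=0$. By the approximation properties, it contains the classes of the given conflations.

If $\mathbb F(A,\mathcal V)=0$, the first conflation has class zero. Then $A$ is a retract of $U_A$, so $A\in\mathcal U$. The dual statement also holds.

If $\mathcal U=\mathcal V$, an $\mathbb F$-conflation with both ends in $\mathcal U$ has class zero. Its middle term is then a retract of the sum of its ends. So in both cases $(\mathcal U,\mathcal V)$ is a cotorsion pair for $\mathbb F$. Apply Theorem A(1) and Lemma 2.1(3). ∎

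A *twin cotorsion pair* consists of cotorsion pairs $(\mathcal U_1,\mathcal V_1)$ and $(\mathcal U_2,\mathcal V_2)$ with $\mathcal U_1\subseteq\mathcal U_2$. Corollary 3.1 applies to $(\mathcal U_2,\mathcal V_1)$, using the second pair for the first conflation and the first pair for the second. The resulting category is the twin heart. Thus the quasi-abelianness theorem of [LYZ] holds in every extension category. The case $\mathcal U=\mathcal V$ covers pseudo-cluster tilting subcategories.

**Example 3.2: condition $(*)$ can fail.** Let $(\mathcal T,\mathcal F)$ be a torsion pair in an abelian category $\mathcal A$. In $D^b(\mathcal A)$, take
$$\mathcal U_2=\{X\in D^{\le0}:H^0X\in\mathcal T\},\qquad\mathcal V_1=D^{\ge1}.$$
These come from a twin cotorsion pair with $\mathcal W=0$ and heart $\mathcal F$. For example, we obtain the non-abelian category of finitely generated free abelian groups. Every small quasi-abelian category is such a torsion-free class [Sc, §1.2]. Hence "quasi-abelian" is the best possible conclusion in Theorem A(1).

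**Example 3.3: half exact does not imply extriangulated.** The pretriangulations of [C+] already show this. Here is an elementary example whose bifunctor admits no extriangulated realization at all.

Let $\mathcal C$ be the cluster category of type $A_2$ over $\mathbb C$. Its indecomposables are $X_n$ for $n\in\mathbb Z/5$. The morphisms between them are spanned by the identities and arrows $a_n:X_n\to X_{n+1}$, with $a_{n+1}a_n=0$. We have $X_n[1]=X_{n+3}$. Let $c$ be the additive automorphism that fixes objects and arrows and conjugates scalars. Put
$$\mathbb E(C,A)=\mathcal C(C,(cA)[1]).$$

Up to automorphisms of its source and target, every morphism of $\mathcal C$ is a direct sum of identities, arrows and zero morphisms. For these standard classes, the first two maps of the corresponding triangle can be chosen fixed by $c$, after rescaling the third map on each summand if necessary. They therefore satisfy (E2) and half exactness for $\mathbb E$. Transporting them along automorphisms gives a half exact extension category. It has the cotorsion pair $\mathcal U=\mathcal V=\operatorname{add}(X_0\oplus X_1)$, whose heart is $\operatorname{mod}\mathbb CA_2$.

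Suppose an extriangulated structure realized $\delta=a_2\in\mathbb E(X_2,X_0)$ by $X_0\xrightarrow{i}B\xrightarrow{p}X_2$. Take $\lambda\in\mathbb C\setminus\mathbb R$. Since $\lambda_*\delta=\bar\lambda^*\delta$, the realization axiom gives $b:B\to B$ with $bi=\lambda i$ and $pb=\bar\lambda p$. Then $b-\lambda=sp$ for some $s$, so $psp=(\bar\lambda-\lambda)p$.

The scalar $ps$ is zero because $(ps)^*\delta=0$. Hence $p=0$. But $a_1^*\delta=0$, so the nonzero morphism $a_1$ factors through $p$. This is a contradiction.

## 4. The cohomological functor and compact generation

From now on $\mathcal C$ is pretriangulated. Put
$$\mathcal X=\mathcal U[-1]=\{X:\mathcal C(X,\mathcal V)=0\},\qquad\mathcal Y=\mathcal V[1]=\{Y:\mathcal C(\mathcal U,Y)=0\}.$$
Then $\mathcal X\subseteq\mathcal C^-$, $\mathcal Y\subseteq\mathcal C^+$ and $\mathcal V=\{V:\mathcal C(\mathcal X,V)=0\}$.

**Lemma 4.1.**

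1. *Let $X\in\mathcal C^-$ and $Y\in\mathcal C^+$. If $X\in\mathcal X$ or $Y\in\mathcal Y$, then $H:\mathcal C(X,Y)\to\underline{\mathcal H}(HX,HY)$ is bijective.*
2. *Every object of the heart is a quotient of $HX$ for some $X\in\mathcal X$.*
3. *If $\mathcal C$ has coproducts, so does the heart, and $H$ preserves coproducts of objects of $\mathcal X$. The dual holds for products and $\mathcal Y$.*

*Proof.* (1) Since $X\in\mathcal C^-$ and $\sigma^-Y\in\mathcal C^+$, the two adjunctions give
$$\underline{\mathcal C}(X,Y)\cong\underline{\mathcal C}(\sigma^-X,\sigma^-Y)\cong\underline{\mathcal H}(HX,HY).$$
Null morphisms $X\to Y$ vanish, because $\mathcal C(\mathcal X,\mathcal W)=0=\mathcal C(\mathcal W,\mathcal Y)$.

(2) For $A\in\mathcal H$, put $x=\delta_A[-1]:U^A[-1]\to A$. If $g:A\to B$ in $\mathcal H$ satisfies $H(gx)=0$, then $gx=0$ by (1). So $g$ factors through $V^A\in\mathcal W$. Thus $Hx$ is epic.

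(3) The class $\mathcal X$ is closed under coproducts. By (1), $H(\coprod X_i)$ is a coproduct of the $HX_i$. By (2), any objects $A_i$ of the heart have presentations $HX_i'\to HX_i\to A_i\to0$. The cokernel of $\coprod HX_i'\to\coprod HX_i$ is their coproduct. ∎

**Lemma 4.2.** *Let $F:\mathcal C\to\mathcal A$ be a cohomological functor to an abelian category, vanishing on $\mathcal U$ and $\mathcal V$. Its restriction induces an exact functor $\bar F:\underline{\mathcal H}\to\mathcal A$, and $F\cong\bar FH$. If $\mathcal C$ and $\mathcal A$ have coproducts and $F$ preserves them, so does $\bar F$.*

*Proof.* Let $f:A\to B$ with $A\in\mathcal C^-$. The map $F(U^A[-1])\to FA$ is epic, since $FV^A=0$. As $FU^A=0$, the triangle defining $M_f$ gives an exact sequence
$$FA\to FB\to FM_f\to0.$$
Taking $f=u_B$ shows that $Fz_B$ is invertible. Dually, $0\to FL_g\to FB\to FC$ is exact for $g:B\to C$ with $C\in\mathcal C^+$, and every $Fk_B$ is invertible.

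By (2.2), $\bar F$ preserves kernels and cokernels. The natural morphisms $C\leftarrow\sigma^-C\to HC$ in $\underline{\mathcal C}$ give $F\cong\bar FH$. The last assertion follows from the construction of coproducts in Lemma 4.1(3). ∎

Let $\mathcal S\subseteq\mathcal X$ be essentially small, additive and extension-closed. Write $\operatorname{Mod}\mathcal S$ for the additive functors $\mathcal S^{op}\to\mathrm{Ab}$, and put $RC=\mathcal C(-,C)|_{\mathcal S}$. The next lemma adapts the Gabriel–Quillen construction and Ogawa's use of defects [O1]. Its proof avoids composing deflations.

**Lemma 4.3.** *The category $\operatorname{Lex}\mathcal S$ is Grothendieck, and its inclusion in $\operatorname{Mod}\mathcal S$ has an exact left adjoint $a$. The cohomological functor $F=aR$ has the following properties.*

1. *It vanishes on $\mathcal V$ and on $\mathcal S[1]$.*
2. *The objects $FS$, for $S\in\mathcal S$, are finitely presented generators.*
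3. *For $A\in\mathcal H$, we have $RA\in\operatorname{Lex}\mathcal S$, so $FA\cong RA$.*

*Proof.* Call a module a *defect* if it is a submodule generated by one element of some $R(S'[1])$, with $S'\in\mathcal S$. Such an element is a morphism $S''\to S'[1]$ with $S''\in\mathcal S$. Completing it to a triangle gives the beginning of a projective resolution of the defect $D$:
$$RS'\to RS\to RS''\to D\to0.$$
Therefore $M\in\operatorname{Lex}\mathcal S$ exactly when $\operatorname{Hom}(D,M)=0=\operatorname{Ext}^1(D,M)$ for all defects $D$.

Let $\mathcal D$ be the localizing subcategory generated by the defects. Suppose that a module $N$ receives no nonzero morphism from a defect. The same then holds for its injective envelope $E(N)$. Indeed, a nonzero map $D\to E(N)$ sends some element to a nonzero element of $N$, and the former element generates a defect. The left orthogonal of an injective module is localizing. Hence $\operatorname{Hom}(\mathcal D,E(N))=0$, and so $\operatorname{Hom}(\mathcal D,N)=0$.

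For $M\in\operatorname{Lex}\mathcal S$, apply this first to $N=M$. It then applies to $N=E(M)/M$, because $\operatorname{Ext}^1(D,M)=0$ for all defects. We obtain
$$\operatorname{Lex}\mathcal S=\{M:\operatorname{Hom}(\mathcal D,M)=0=\operatorname{Ext}^1(\mathcal D,M)\}.$$
By Gabriel localization [Ga, Chapter III], this category is Grothendieck, and its inclusion has an exact left adjoint with kernel $\mathcal D$.

(1) We have $R\mathcal V=0$, and each $R(S[1])$ is a sum of defects.

(2) We have $\operatorname{Hom}(FS,M)=M(S)$, and $\operatorname{Lex}\mathcal S$ is closed under direct limits in $\operatorname{Mod}\mathcal S$.

(3) Take a triangle $S'\to S\to S''\to S'[1]$ with $S',S,S''\in\mathcal S$. Only the injectivity of $\mathcal C(S'',A)\to\mathcal C(S,A)$ needs proof. An element of the kernel factors through $S'[1]\in\mathcal U$, so it is null because $A\in\mathcal C^+$. It vanishes because $S''\in\mathcal X$. ∎

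### End of the proof of Theorem A(3)

After enlarging the universe, we may apply Lemma 4.3 with $\mathcal S=\mathcal X$. Then $F$ kills $\mathcal V$ and $\mathcal X[1]=\mathcal U$, so Lemma 4.2 applies.

If $A\in\mathcal H$ and $FA=0$, then $RA=0$, so $A\in\mathcal V\cap\mathcal H=\mathcal W$. Thus the exact functor $\bar F$ is faithful and reflects exactness. Since $\bar FH\cong F$ is cohomological, so is $H$. ∎

### Proof of Theorem B

The category $\mathcal S$ is essentially small, consists of compact objects, and lies in $\mathcal X$. Moreover, $RC=0$ exactly when $C\in\mathcal V$. By compactness, $R$ preserves coproducts, and hence so does $F=aR$.

**Step 1: $F$ vanishes on $\mathcal U$.** Let $X\in\mathcal X$. Starting with $Y_0=X$, construct triangles
$$T_n\to Y_n\to Y_{n+1}\to T_n[1],$$
where $T_n$ is a coproduct of objects of $\mathcal S$ and $RT_n\to RY_n$ is surjective. Following Bökstedt and Neeman [BN], let $Y$ be a cone of $1-\mathrm{shift}$ on $\coprod Y_n$.

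For any sequence in an AB5 category, $1-\mathrm{shift}$ is monic. Hence $\Phi Y\cong\varinjlim\Phi Y_n$ for every coproduct-preserving cohomological functor $\Phi$ with AB5 target.

First take $\Phi=R$. The transition maps vanish, so $RY=0$. Thus $Y\in\mathcal V$, and the canonical morphism $X\to Y$ is zero.

Next take $\Phi=F(-[1])$. The transition maps are monic, because $F(T_n[1])=0$. By AB5, the map $F(X[1])\to F(Y[1])$ is monic. It is also zero. Hence $F(X[1])=0$.

**Step 2: the equivalence.** By Lemmas 4.2 and 4.3, the functor in the theorem is $\bar F$. It is exact and preserves coproducts. It kills no nonzero object, since $\mathcal V\cap\mathcal H=\mathcal W$. So it is faithful and reflects epimorphisms.

Let $T=\coprod S_j$ with $S_j\in\mathcal S$, and let $A\in\mathcal H$. There are bijections
$$\underline{\mathcal H}(HT,A)\cong\mathcal C(T,A)\cong\prod_jRA(S_j)\cong\operatorname{Hom}(FT,\bar FA).\tag{4.1}$$
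Under $F\cong\bar FH$, their composite is the map induced by $\bar F$.

The objects $FS$ generate $\operatorname{Lex}\mathcal S$, and $\bar F$ reflects epimorphisms. By (4.1), every object of the heart is therefore a quotient of some $HT$. Hence it has a presentation by two such objects. Applying (4.1) to these presentations shows that $\bar F$ is fully faithful.

Every object of $\operatorname{Lex}\mathcal S$ is the cokernel of a morphism $FT_1\to FT_0$, with $T_0,T_1$ of the above form. Fullness and exactness show that $\bar F$ is essentially surjective.

**Step 3: finitely presented objects.** If $C$ is a cone of a morphism $S_1\to S$ in $\mathcal S$, then $FC=\operatorname{coker}(FS_1\to FS)$, since $F(S_1[1])=0$. So $FC$ is finitely presented.

Conversely, a finitely presented object is the cokernel of some $\varphi:FS_1\to FS$ with $S_1,S\in\mathcal S$. In $\operatorname{Mod}\mathcal S$, let $N$ be the pullback of the induced map $RS_1\to FS$ and the unit $RS\to FS$. Since $a$ is exact, $aN\to FS_1$ is invertible.

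As $FS_1$ is finitely generated, there are $S_2\in\mathcal S$ and a map $RS_2\to N$ that becomes epic under $a$. The composite $RS_2\to N\to RS$ comes from a morphism $s:S_2\to S$. The maps $Fs$ and $\varphi$ have the same image. Hence $\operatorname{coker}\varphi\cong F(\operatorname{cone}s)$. ∎

**Example 4.4.** Let $\Lambda=\mathbb Z[t,t^{-1}]$ be the dg ring with $|t|=4$ and zero differential, and let $\mathcal C=D(\Lambda)$. Let $\mathcal S$ consist of the compact objects $M\otimes\Lambda$, where $M$ is a finite abelian $p$-group. For $i=0,1$ we have
$$\mathcal C(M\otimes\Lambda,(N\otimes\Lambda)[i])=\operatorname{Ext}^i_{\mathbb Z}(M,N).$$
So $\mathcal S$ is extension-closed, and its triangles correspond to short exact sequences of finite $p$-groups. Theorem B identifies the heart with the category of all $p$-torsion abelian groups.

Neither classical construction produces this heart. Every t-structure on $\mathcal C$ has zero heart, because $[4]\cong\mathrm{id}$. Cluster tilting quotients have enough projectives [Na, §7], whereas this heart has no nonzero projective object.

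## 5. Proof of Theorem C

We use the following theorem of Positselski and Šťovíček [PS].

> **(PS)** A complete abelian category with an injective cogenerator $E$ is AB5 if and only if $E$ is pure-injective.

By Lemma 4.1(3), the heart is complete and cocomplete.

Call a morphism $e:Y\to Y'$ in $\mathcal Y$ **admissible** if $\mathcal C(X,e)$ is injective for all $X\in\mathcal X$. Since $\mathcal C(\mathcal X,Y'[-1])=0$, this is equivalent to the fibre of $e$ lying in $\mathcal V$. Admissible morphisms include split monomorphisms and are closed under composition and products. Setting $Q=P[1]$, condition (b) becomes:

**(b′)** *There is a pure-injective $Q\in\mathcal Y$ such that every $Y\in\mathcal Y$ has an admissible morphism to a power of $Q$.*

### (a) implies (b′)

Let $E$ be an injective cogenerator. Brown representability gives an object $Q$ with
$$\mathcal C(-,Q)\cong\underline{\mathcal H}(H-,E).$$
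Since $H\mathcal U=0$, we have $Q\in\mathcal Y$. Also $Q^I$ represents $\underline{\mathcal H}(H-,E^I)$. By (PS), $E$ is pure-injective, so Yoneda's lemma shows that $Q$ is pure-injective.

For $Y\in\mathcal Y$, choose a monomorphism $HY\to E^I$, and let $e:Y\to Q^I$ correspond to it. If $X\in\mathcal X$ and $x:X\to Y$ satisfies $ex=0$, then $Hx=0$. Lemma 4.1(1) gives $x=0$. Thus $e$ is admissible.

### (b′) implies (c)

Put $\mathcal P=\operatorname{Prod}Q\subseteq\mathcal Y$. All its objects are pure-injective. We use the following standard functor category, as in [SS, §2.1].

Every $C\in\mathcal C$ has a left $\mathcal P$-approximation $C\to Q^{\mathcal C(C,Q)}$. Approximating cones shows that $\mathcal P$ has weak cokernels and that $GC=\mathcal C(C,-)|_{\mathcal P}$ is finitely presented. Let $\mathcal G$ be the opposite of the abelian category of finitely presented functors $\mathcal P\to\mathrm{Ab}$. Then $G:\mathcal C\to\mathcal G$ is cohomological, and Yoneda's lemma gives
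$$\mathcal G(GC,GP)=\mathcal C(C,P)\qquad(P\in\mathcal P).\tag{5.1}$$

The category $\mathcal G$ is complete. Since idempotents split in $\mathcal C$, the functor $G$ identifies $\mathcal P$ with the injective objects of $\mathcal G$, compatibly with products. Thus $GQ$ is a pure-injective injective cogenerator. By (PS), $\mathcal G$ is AB5. It is well-powered, because it has a cogenerator. It therefore has injective envelopes, by the usual argument [St, §V.2].

For $P\in\mathcal P$, let $tP\subseteq GP$ be the sum of the images of all $Gv$, where $v:V\to P$ and $V\in\mathcal V$.

**Claim.** *Every admissible $e:P\to P'$ in $\mathcal P$ satisfies $\ker Ge\subseteq tP$. For each $P\in\mathcal P$, equality holds for some admissible $e_P:P\to P'$ in $\mathcal P$.*

The inclusion holds because the fibre of $e$ lies in $\mathcal V$ and $G$ is cohomological.

For equality, choose a set of morphisms $v_i:V_i\to P$, for $i\in I$, with $V_i\in\mathcal V$ and with images under $G$ summing to $tP$. Pure-injectivity gives a morphism
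$$v:\prod_iV_i\xrightarrow{\prod v_i}P^I\to P$$
through which every $v_i$ factors. Its source lies in $\mathcal V$. Hence its cone $Y$ lies in $\mathcal Y$, and $P\to Y$ is admissible. Let $e_P$ be the composite of $P\to Y$ with an admissible morphism from $Y$ to a power of $Q$. It is admissible and kills every $v_i$. This proves the claim.

Apply the claim to obtain $e_Q:Q\to Q'$. An injective envelope of $\operatorname{im}Ge_Q$ is a direct summand of $GQ'$. It therefore has the form $GQ_0$ for a summand $Q_0$ of $Q'$. The morphism $e_Q$ factors through an admissible $e_0:Q\to Q_0$. By construction, $\ker Ge_0=tQ$, and $\operatorname{im}Ge_0$ is essential in $GQ_0$.

The composite $e_{Q_0}e_0$ is admissible. By the claim,
$$\ker G(e_{Q_0}e_0)\subseteq tQ=\ker Ge_0.$$
Since $\ker Ge_{Q_0}=tQ_0$, this gives $tQ_0\cap\operatorname{im}Ge_0=0$. By essentiality, $tQ_0=0$. Now (5.1) gives $\mathcal C(\mathcal V,Q_0)=0$. We also have $\mathcal C(\mathcal U,Q_0)=0$, because $Q_0\in\mathcal Y$.

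Finally, let $A\in\mathcal H\setminus\mathcal W$. Since $A\notin\mathcal V$, there is a nonzero $x:X\to A$ with $X\in\mathcal X$. The composite $\epsilon_Ax:X\to V_A[1]$ is nonzero, since otherwise $x$ would factor through $U_A\in\mathcal W$ and vanish. It stays nonzero after composition with admissible morphisms $V_A[1]\to Q^J\to Q_0^J$. Hence $\mathcal C(A,Q_0)\neq0$.

### (c) implies (a)

Apply Lemma 4.2 to $F=\mathcal C(-,Q_0):\mathcal C\to\mathrm{Ab}^{op}$. Since $Q_0\in\mathcal Y$, Lemma 4.1(1) identifies $\bar F$ with $\underline{\mathcal H}(-,E)$, where $E=HQ_0$. This functor is exact and kills no nonzero object. So $E$ is an injective cogenerator.

By Lemma 4.1(3), $H(Q_0^I)\cong E^I$. Thus $E$ is pure-injective, and the heart is AB5 by (PS).

Both $\bar F$ and $\bar FH\cong F$ preserve coproducts, and $\bar F$ reflects isomorphisms. Hence $H$ preserves coproducts.

### The well generated case

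Condition (d) implies (a), because Grothendieck categories have injective cogenerators. Assume (a). We must find a set of generators. We use the Kan extension argument of Neeman [Ne, Appendix B] and Krause [K3].

By [Ne], there are a regular cardinal $\alpha$ and an essentially small triangulated subcategory $\mathcal K\subseteq\mathcal C$ with these properties:

* $\mathcal K$ is closed under coproducts of fewer than $\alpha$ objects.
* $\mathcal K$ lies in no proper localizing subcategory.
* Every morphism $K\to\coprod_iC_i$ with $K\in\mathcal K$ factors through a coproduct of morphisms $K_i\to C_i$, where $K_i\in\mathcal K$ and fewer than $\alpha$ of the $K_i$ are nonzero.

Put $\mathbf yC=\mathcal C(-,C)|_{\mathcal K}$. Let $T:\operatorname{Mod}\mathcal K\to\underline{\mathcal H}$ be the colimit-preserving extension of $H|_{\mathcal K}$. Such an extension of a cohomological functor is exact when the target is AB5 [K1, §2]. Thus $T\mathbf y$ is cohomological. There is a natural transformation $T\mathbf y\to H$ that is invertible on $\mathcal K$.

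Given objects $C_i$, the families $(K_i\to C_i)_i$ described above form a filtered category $D$. The canonical map
$$\varinjlim_D\mathbf y\Bigl(\coprod_iK_i\Bigr)\to\mathbf y\Bigl(\coprod_iC_i\Bigr)$$
is surjective by the factorization property.

It is also injective. Suppose $K\to\coprod K_i$ becomes zero in $\coprod C_i$. Then it factors through the coproduct of the fibres $N_i$ of $K_i\to C_i$. By the factorization property, it factors further through a coproduct of morphisms $K_i'\to N_i$. It therefore vanishes after each $K_i$ is replaced by the cone of $K_i'\to K_i$.

Similarly, $\varinjlim_D\mathbf yK_i=\mathbf yC_i$ for each $i$. Consequently
$$T\mathbf y\Bigl(\coprod_iC_i\Bigr)\cong\varinjlim_D\coprod_iHK_i\cong\coprod_iT\mathbf yC_i.$$
So the objects on all of whose shifts $T\mathbf y\to H$ is invertible form a localizing subcategory. It contains $\mathcal K$, and hence equals $\mathcal C$.

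Every $HC$ is therefore a quotient of a coproduct of objects $HK$ with $K\in\mathcal K$. These objects generate the heart, which proves (d).

### The definable case

Let $\mathcal C$ be compactly generated, and now put $\mathbf yC=\mathcal C(-,C)|_{\mathcal C^c}$. We use two standard facts.

* The functor $\mathbf y$ identifies pure-injective objects with injective modules, and $\mathcal C(C,P)\cong\operatorname{Hom}(\mathbf yC,\mathbf yP)$ for pure-injective $P$ [K1, §1].
* Definable subcategories are closed under pure-injective envelopes and pure quotients [K2, AMV].

Consider the cyclic modules that embed in $\mathbf yP'$ for some pure-injective $P'\in\mathcal V$. They form a set up to isomorphism. Choose one such $P'$ for each, and let $P\in\mathcal V$ be their product. It is pure-injective.

Let $V\in\mathcal V$. Its pure-injective envelope lies in $\mathcal V$, so every cyclic submodule of $\mathbf yV$ embeds in $\mathbf yP$. By injectivity, these embeddings extend to $\mathbf yV$. Together they give a monomorphism $\mathbf yV\to\mathbf y(P^I)$.

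This comes from a pure monomorphism $V\to P^I$. Its cone is a pure quotient of $P^I$ and so lies in $\mathcal V$. Thus (b) holds, and Theorem C is proved. ∎
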